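\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand\bR{{\mathbb R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Stable supersonic mixing layers]{Spectrally stable supersonic mixing layers and the Landau--Miles criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A plane vortex sheet in a two-dimensional gas has no growing modes if its velocity jump is large enough, whereas the standard smooth mixing layer is unstable at every Mach number. We prove that, apart from two borderline cases, two uniform streams can be joined by a spectrally stable smooth layer if and only if the vortex sheet between them is stable. For streams of equal density the threshold is the Mach number $\sqrt2$. We also give explicit layers of constant density that are stable at all large Mach numbers. They approach the streams like $|y|^{-\beta}$ with $7/4<\beta<2$, and no increasing profile with tails $o(y^{-2})$ has this property.
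\end{abstract}
\maketitle

\section{Introduction}

This paper asks whether a smooth transition between two uniform streams of an inviscid gas can be stable to all two-dimensional normal modes. We consider the Euler equations of a polytropic gas in the $(x,y)$-plane. By a \emph{layer} we mean a steady flow with constant pressure, smooth velocity $(U(y),0)$ and smooth density $\rho(y)>0$ such that
\[
 U(y)\to\pm1,\qquad \rho(y)\to\rho_\pm>0\qquad\text{as } y\to\pm\infty .
\]
Units are chosen so that the speed of sound is $\rho^{-1/2}$. If $\rho_+=\rho_-=M^2$, then $M$ is the Mach number. Perturbations of pressure and velocity obey the linearized equations
\[
 (\partial_t+U\partial_x)p+\operatorname{div}v=0,\qquad
 \rho\bigl[(\partial_t+U\partial_x)v+(U'v_2,0)\bigr]+\nabla p=0,
\]
into which the perturbation of entropy does not enter. For solutions proportional to $e^{ik(x-ct)}$, put $s:=U-c$ and $v_2=is\eta$. Eliminating $v_1$ gives
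\begin{equation}\label{sys}
 p'=kW^{-1}\eta,\qquad \eta'=k(W-1)p,\qquad W:=\frac1{\rho s^2}.
\end{equation}
An \emph{unstable mode} is a nontrivial solution of \eqref{sys} with $k>0$ and $\im c>0$ that vanishes at $\pm\infty$. A layer with no unstable mode is called \emph{spectrally stable}.

For the vortex sheet, where $U$ and $\rho$ are step functions, stability was settled by Landau~\cite{La} and Miles~\cite{Mi}; see also~\cite{CM}. The sheet has no growing modes if
\begin{equation}\label{miles}
 \bigl(\rho_+^{-1/3}+\rho_-^{-1/3}\bigr)^{3/2}<2,
\end{equation}
and it is violently unstable under the opposite strict inequality. For equal densities, \eqref{miles} says that $M>\sqrt2$. Coulombel and Secchi~\cite{CS1,CS2} proved linear and short-time nonlinear stability of isentropic sheets in this range. Morando, Trebeschi and Wang~\cite{MTW} extended the nonlinear result to the full Euler system, assuming \eqref{miles} and
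\begin{equation}\label{simple}
 \rho_+^{-1/2}+\rho_-^{-1/2}\ne\sqrt2 .
\end{equation}
The last condition excludes a double root of the dispersion relation. It follows from \eqref{miles} when $\rho_+=\rho_-$.

Smooth layers were found to behave differently. Continuing the work of Blumen~\cite{Bl} on the profile $U=\tanh y$, Blumen, Drazin and Billings~\cite{BDB} discovered radiating modes and concluded that instability persists at all Mach numbers; see also~\cite{DD}. Layers with a temperature profile were studied numerically in~\cite{JG}, and the analogous shallow water problem in~\cite{Ba}. Instability at high Mach number is now commonly described as a general effect of finite thickness, as in~\cite{BR}.

The closest rigorous result is due to Wang, Wang, Wu and Zhang~\cite{WWWZ} and concerns constant density. They proved that monotone layers with exponential tails are unstable for $M<\sqrt2$, and that the $\tanh$ layer is unstable for every $M$. For $M\ge\sqrt2$ they noted that other profiles are unstable if a certain coefficient in the long-wave expansion has negative real part. In the opposite direction, algebraic growth bounds and inviscid damping are known for Couette flow~\cite{ADM} and for flows whose shear rate is bounded below and varies slowly~\cite{LZZ}. These flows are unbounded and do not join two streams. To our knowledge, no smooth layer has been proved stable at any Mach number.

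We show that stable layers exist, and that the Landau--Miles criterion determines when.

\begin{thm}\label{thm:main}
\textup{(i)} If \eqref{miles} and \eqref{simple} hold, then there is a spectrally stable layer for which $U$ is nondecreasing and $U',\rho'\in C_0^\infty(\bR)$.

\textup{(ii)} If the left-hand side of \eqref{miles} exceeds $2$, then no layer is spectrally stable.
\end{thm}

Stability is preserved when $U(y),\rho(y)$ are replaced by $U(y/h),\rho(y/h)$. Hence every planar sheet covered by~\cite{MTW} is the limit, as $h\to0$, of smooth steady flows that are spectrally stable.

The layer in part (i) has a hot, light core, and we construct it in two stages. First we choose the velocity profile so that a limiting dispersion relation, which is linear in $k$, has no real zeros and damps the three neutral waves of the sheet. Then we show that a sufficiently light core has no neutral mode at any wavenumber, and conclude by continuity in $k$. Detecting instability through real phase speeds is the Nyquist method, used for incompressible shear flows in~\cite{RS,BM}.

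At large Mach numbers no heating is needed. For $\beta>1$ let
\[
 U_\beta(y):=C_\beta\int_0^y(1+t^2)^{-(\beta+1)/2}\,dt,
\]
with $C_\beta$ fixed by $U_\beta(+\infty)=1$. Like $\tanh y$, this function is odd, analytic and increasing, and has one inflection point.

\begin{thm}\label{thm:iso}
For each $\beta\in(7/4,2)$ there is $M_\beta$ such that the layer $U=U_\beta$, $\rho\equiv M^2$ is spectrally stable for all $M\ge M_\beta$.
\end{thm}

Thus the behaviour found in~\cite{BDB,WWWZ} is not universal even for the isentropic equations. The exponent $2$ cannot be raised, whatever the shape of the increasing profile.

\begin{thm}\label{thm:sharp}
Let $U$ be smooth, $U'>0$, and $U(y)=\pm1+o(y^{-2})$ as $y\to\pm\infty$. Then the layer with this velocity and $\rho\equiv M^2$ has unstable modes for arbitrarily large values of $M$.
\end{thm}

These results concern two-dimensional normal modes; they do not assert boundedness of the linearized evolution or nonlinear stability. We do not treat the cases of equality in \eqref{miles} and \eqref{simple}. The bound $7/4$ comes from our choice of a contour, and the proof gives no value for $M_\beta$.

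Section~\ref{sec:long} collects facts on Jost solutions and on the dispersion relation of the sheet, and proves Theorem~\ref{thm:main}(ii). The hot layer is built in Section~\ref{sec:hot}. Theorems~\ref{thm:iso} and~\ref{thm:sharp} are proved in Sections~\ref{sec:iso} and~\ref{sec:sharp}.

\smallskip\noindent\emph{Notations.} The letters $C$ and $\delta$ denote large and small positive constants that may change from line to line. Values of a function at real $c$ are limits from $\im c>0$.

\section{Jost solutions and long waves}\label{sec:long}

\subsection{Behaviour at infinity}
For $\im c>0$ set
\[
 W_\pm:=\frac1{\rho_\pm(1\mp c)^2},\quad
 \kappa_\pm:=(1-W_\pm^{-1})^{1/2},\quad
 Y_\pm:=\kappa_\pm W_\pm,\quad D_0:=Y_++Y_-,
\]
where $\re\kappa_\pm>0$. The limits of \eqref{sys} at $\pm\infty$ have the decaying solutions $e^{\mp k\kappa_\pm y}(1,\mp Y_\pm)$, so $D_0=0$ is the dispersion relation of the sheet. Since the limiting systems are hyperbolic, \eqref{sys} has exactly one solution, up to a factor, that vanishes at a given end, and it decays exponentially there. We need a quantitative form of this standard fact.

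\begin{lem}\label{lem:jost}
Consider \eqref{sys} on a horizontal ray $y+[0,\infty)$, and assume that
\[
 \nu:=k\int_y^{y+\infty}\Bigl(|Y_+|\,|W^{-1}-W_+^{-1}|+|Y_+|^{-1}|W-W_+|\Bigr)<\infty .
\]
Then the decaying solution can be normalized so that, on this ray,
\[
 \bigl|e^{k\kappa_+y}(p,-\eta/Y_+)-(1,1)\bigr|\le\sqrt2\,(e^\nu-1).
\]
The analogous statement holds at $-\infty$.
\end{lem}

\begin{proof}
The vector $f=e^{k\kappa_+y}(p,-\eta/Y_+)$ solves $f'=k\kappa_+Jf+Ef$, where $J=\left(\begin{smallmatrix}1&-1\\-1&1\end{smallmatrix}\right)$ and $\int\|E\|\le\nu$. Since $\|e^{-k\kappa_+Jt}\|\le1$ for $t\ge0$, the bound follows by iterating
\[
 f(y)=(1,1)-\int_0^\infty e^{-k\kappa_+Jt}(Ef)(y+t)\,dt.\qedhere
\]
\end{proof}

We also recall the semicircle theorem of Howard and Eckart~\cite{Ho,Ec}.

\begin{lem}\label{lem:semi}
If $|U|\le1$, then every unstable mode has $|c|<1$.
\end{lem}

\begin{proof}
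Integrating $(\bar\eta p)'$ gives $\int s^2w=\int|p|^2>0$ with the weight $w=\rho(|\eta|^2+|Wp|^2)$. The imaginary part yields $\int(U-\re c)w=0$, and then the real part yields $\int(U^2-|c|^2)w>0$.
\end{proof}

\subsection{The dispersion relation of the sheet}
The next lemma is classical~\cite{Mi,CM}. We include a proof because the signs will matter.

\begin{lem}\label{lem:D0}
\textup{(i)} Assume \eqref{miles} and \eqref{simple}. Then $D_0$ has no zeros with $\im c>0$, and it has three zeros $r_1<r_2<r_3$ in $(-1,1)$. We have $\re D_0\ge0$ on $(-1,1)$ and $\re D_0=0$ on $[r_1,r_3]$. On the four intervals into which the $r_j$ divide $(-1,1)$, the signs of $\im D_0$ are $+,-,+,-$. Moreover, $D_0$ is analytic near $r_j$, and
\[
 D_0'(r_j)=id_j,\qquad d_1<0,\quad d_2>0,\quad d_3<0 .
\]

\textup{(ii)} If the left-hand side of \eqref{miles} exceeds $2$, then $D_0$ has a zero with $\im c>0$.
\end{lem}

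\begin{proof}
We have
\begin{equation}\label{factor}
 Y_+^2-Y_-^2=(W_+-W_-)(W_++W_--1).
\end{equation}
The equation $W_++W_-=1$ is a quartic with exactly one simple root on each side of $[-1,1]$. On $(-1,1)$ the function $W_++W_-$ is strictly convex, with minimum $\frac14(\rho_+^{-1/3}+\rho_-^{-1/3})^3$.

(i) By \eqref{miles}, the other two roots are simple and lie in $(-1,1)$. The equation $W_+=W_-$ has only real roots, one of which is in $(-1,1)$. There $W_\pm=\frac14(\rho_+^{-1/2}+\rho_-^{-1/2})^2$, which is less than $1$ by \eqref{miles} and differs from $\frac12$ by \eqref{simple}. So \eqref{factor} has no nonreal zeros, and it has three simple zeros in $(-1,1)$. All three lie in the interval where both $W_\pm<1$. For $c\in(-1,1)$,
\[
 Y_\pm=\pm i\sqrt{W_\pm-W_\pm^2}\ \text{ if } W_\pm<1,\qquad
 Y_\pm\ge0\ \text{ if } W_\pm\ge1 .
\]
Since $W_+$ increases and $W_-$ decreases on $(-1,1)$, the assertions follow.

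(ii) Now the quartic has a root with $\im c>0$. At this root $\kappa_\pm^2=-W_\mp/W_\pm$. Hence $\kappa_+\kappa_-=1$, because $\re\kappa_\pm>0$. Therefore $Y_-=-\kappa_-\kappa_+^2W_+=-Y_+$.
\end{proof}

That long waves see a layer as a sheet goes back to Drazin and Howard~\cite{DH}. We justify it by treating the core and the tails separately, as is done for scaled Schr\"odinger operators in~\cite{GH}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let $c$ range over a small closed disc in the upper half-plane whose centre is the only zero of $D_0$ in it. The substitution $-\eta/p=Y_++v$ turns \eqref{sys} into $v'=2k\kappa_+v+kN(y,v)$, where
\[
 N=W_+^{-1}v^2+(W^{-1}-W_+^{-1})(Y_++v)^2-(W-W_+).
\]
Given a small $\delta$, choose $T$ so that $|W-W_\pm|\le\delta$ for $\pm y\ge T$. The map
\[
 v\mapsto-k\int_y^\infty e^{2k\kappa_+(y-t)}N(t,v(t))\,dt
\]
is a contraction on a ball of radius $C\delta$ in $L_\infty(T,\infty)$, uniformly in $k$. Its fixed point is analytic in $c$ and gives the decaying solution. Thus $\eta/p=-Y_++O(\delta)$ at $T$. Likewise, the solution decaying at $-\infty$ has $\eta/p=Y_-+O(\delta)$ at $-T$.

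The transfer matrix over $[-T,T]$ tends to the identity as $k\to0$. For small $k$, the condition that the two solutions match therefore reads $D_0(c)+O(\delta)=0$. It has a solution by Rouch\'e's theorem.
\end{proof}

\section{A stable layer with a hot core}\label{sec:hot}

Throughout this section we assume \eqref{miles} and \eqref{simple}.

\subsection{Choice of the profile}
Write $u=\tanh\xi$ and $r_j=\tanh\xi_j$. With a constant $A>0$ to be chosen, put $g(u):=h(\xi-\xi_2)$, where
\[
 h(\xi):=A+\int_1^2(2-\alpha)\cosh\alpha\xi\,d\alpha
 =A+\frac{\cosh2\xi-\cosh\xi}{\xi^2}-\frac{\sinh\xi}{\xi}.
\]
The function $g$ is positive on $(-1,1)$ and analytic on the closed unit disc with $\pm1$ removed. This set corresponds to the strip $|\im\xi|\le\pi/4$. In that strip, $g\,du=H(\xi)\,d\xi$ with
\begin{equation}\label{H}
 H(\xi)=2e^{\mp2\xi_2}(\xi-\xi_2)^{-2}+O(e^{-|\re\xi|}),\qquad\re\xi\to\pm\infty .
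\end{equation}
Hence $g$ is integrable on $(-1,1)$ and on the lower unit semicircle $\Gamma$. Moreover, its modulus has vanishing integrals over shrinking arcs around $\pm1$. Orienting $\Gamma$ from $-1$ to $1$, we have for $\im c>0$
\[
 F(c):=\int_{-1}^1\frac{g(u)\,du}{(u-c)^2}=\int_\Gamma\frac{g(u)\,du}{(u-c)^2}.
\]

\begin{lem}\label{lem:F}
One can choose $A$ so that $\re F(r_2)<0$, while $\re F>0$ on $(-1,r_1]\cup[r_3,1)$. On $(-1,1)$, the function $\im F=\pi g'$ has the sign of $c-r_2$ and is bounded away from zero outside each neighbourhood of $r_2$.
\end{lem}

\begin{proof}
For $0<|\alpha|<2$, comparing the jumps across $(-1,1)$ and the values at infinity gives
\[
 \int_{-1}^1\Bigl(\frac{1+u}{1-u}\Bigr)^{\alpha/2}\frac{du}{u-c}
 =\frac{\pi}{\sin(\pi\alpha/2)}\Bigl[1-\Bigl(\frac{c+1}{c-1}\Bigr)^{\alpha/2}\Bigr].
\]
The weight on the left is $e^{\alpha\xi}$. Differentiating in $c$ and superposing, we find for real $c=\tanh(\xi_2+\omega)$ that
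\[
 (1-c^2)F(c)=-2A+\pi\int_1^2\alpha(2-\alpha)
 \Bigl[\Bigl|\cot\frac{\pi\alpha}2\Bigr|\cosh\alpha\omega+i\sinh\alpha\omega\Bigr]d\alpha .
\]
This proves the claims on $\im F$. The real part of the right-hand side is $R(\omega)-2A$, where $R$ is positive, even, and strictly increasing in $|\omega|$. Take $2A=R(\omega_0)$ with $0<\omega_0<\min(\xi_3-\xi_2,\xi_2-\xi_1)$.
\end{proof}

We describe the layer in the variable $\tau$ defined by $dy=\rho\,d\tau$. Put $\tau_\pm:=\int_0^{\pm1}g\,du$. In the \emph{core} $\tau_-<\tau<\tau_+$, define $U$ by $\tau=\int_0^Ug\,du$, and let $U=\pm1$ outside it. We have $d/d\tau=H^{-1}d/d\xi$ in the core. By \eqref{H} and Cauchy's estimates, $H^{-1}$ and its derivatives grow polynomially. So all $\tau$-derivatives of $U=\tanh\xi$ tend to zero at $\tau_\pm$, and $U$ is smooth.

For small $\eps>0$, let $\rho=\eps$ in the core, $\rho=\rho_+$ for $\tau\ge\tau_++\eps$, and $\rho=\rho_-$ for $\tau\le\tau_--\eps$. Join these values smoothly and monotonically. System \eqref{sys} becomes
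\begin{equation}\label{systau}
 p_\tau=k\rho^2s^2\eta,\qquad \eta_\tau=k(s^{-2}-\rho)p .
\end{equation}
We shall prove that this layer is stable when $\eps$ is small. We always assume that $\eps<\min(\rho_+,\rho_-,1/18)$.

\subsection{Solutions outside the core}
Let $Y^\eps_\pm(k,c)$ be the value of $\mp\eta/p$ at $\tau_\pm$ for the solution decaying at $\pm\infty$. Put $\lambda_\pm:=(1\mp c)^2$.

\begin{lem}\label{lem:ext}
The functions $\lambda_\pm Y_\pm^\eps$ are analytic in $\im c>0$ and extend continuously to $k\ge0$, $\im c\ge0$. They are positive at $c=\pm1$, respectively. For $|c|\le2$ and small $k\eps$,
\begin{equation}\label{ext1}
 \lambda_\pm(Y^\eps_\pm-Y_\pm)=O(k\eps).
\end{equation}
There is $C_0$, depending only on $\rho_\pm$, such that for all $k>0$ and all real $c\ne\pm1$ with $|c|\le2$,
\begin{equation}\label{ext2}
 |\im Y_\pm^\eps|\le C_0,\qquad
 -C_0\le\re Y_\pm^\eps\le C_0+\frac{\rho_\pm^{-1}+k\eps}{\lambda_\pm}.
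\end{equation}
\end{lem}

\begin{proof}
We treat the upper sign and write $\lambda=\lambda_+$, $q=\lambda\eta$ and $X=-q/p$. For $\tau\ge\tau_+$,
\[
 p_\tau=k\rho^2q,\qquad q_\tau=k(1-\lambda\rho)p,\qquad X_\tau=k\rho^2X^2-k(1-\lambda\rho).
\]
We may prescribe $(p,q)=(1,-\kappa_+/\rho_+)$ at $\tau_++\eps$. This gives \eqref{ext1}. It also gives the continuity, once we know that $p(\tau_+)\ne0$. If $\im c>0$, then $\lambda\notin[0,\infty)$, so that
\[
 -(q\bar p)(\tau_+)=k\int_{\tau_+}^\infty\bigl(\rho^2|q|^2+|p|^2-\lambda\rho|p|^2\bigr)d\tau\ne0 .
\]

Let $c$ be real. If $\lambda\rho_+\le1$, integration to the left gives $p\ge1$ and $q\le0$, with $q<0$ when $\lambda=0$. Since $X_\tau\ge-k$, we have $0\le X(\tau_+)\le\rho_+^{-1}+k\eps$.

If $\lambda\rho_+>1$, then $j:=\im(q\bar p)$ is a nonzero constant, so $p$ does not vanish. The function $E:=\rho|q|^2+(\lambda-\rho^{-1})|p|^2$ satisfies
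\[
 E_\tau=\rho_\tau(|q|^2+\rho^{-2}|p|^2)\ge0,\qquad E(\tau_++\eps)=2|\kappa_+j| .
\]
For $|c|\le2$ we have $\lambda\eps<1$, so $\lambda\rho(\tau_0)=1$ at some $\tau_0\in(\tau_+,\tau_++\eps)$. Hence $|q(\tau_0)|^2\le2\lambda|\kappa_+j|$. Let $(p_0,q_0)$ be the real solution equal to $(1,0)$ at $\tau_0$. As in the previous case, $p_0\ge1$ and $X_0:=-q_0/p_0\in[0,k\eps]$ at $\tau_+$. The Wronskian $p_0q-q_0p$ is identically $q(\tau_0)$. Therefore, at $\tau_+$,
\[
 |X-X_0|^2\le\frac{|q(\tau_0)|^2}{|p|^2}\le2\lambda|\kappa_+|\,|\im X|\le2\lambda|\kappa_+|\,|X-X_0| .
\]
Thus $|Y_+^\eps-X_0/\lambda|\le2|\kappa_+|\le6\sqrt{\rho_+}$, and \eqref{ext2} follows.
\end{proof}

\subsection{The Evans function}
In the core we take $u=U$ as the independent variable:
\begin{equation}\label{core}
 p_u=k\eps^2s^2g\,\eta,\qquad \eta_u=k(s^{-2}-\eps)g\,p,\qquad s=u-c .
\end{equation}
The \emph{left solution} equals $(1,Y_-^\eps)$ at $u=-1$, and the \emph{right solution} equals $(1,-Y^\eps_+)$ at $u=1$. Let $D(k,c)$ be their Wronskian. In terms of the left solution,
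\[
 D=\eta(1)+Y_+^\eps p(1).
\]
Unstable modes correspond to zeros of $D$ with $\im c>0$. For such $c$, the properties of $g$ allow us to solve \eqref{core} along $\Gamma$ instead of $(-1,1)$. This defines $D$ for real $c\ne\pm1$ as well. Put $\mathcal D:=(1-c^2)^2D$.

\begin{lem}\label{lem:evans}
The function $\mathcal D$ extends continuously to $k\ge0$, $\im c\ge0$, $|c|\le2$. For each $k_1$ and all small $\eps$,
\begin{equation}\label{approx}
 \mathcal D=(1-c^2)^2(D_0+kF)+O(k\eps)
\end{equation}
uniformly for such $c$ and $0\le k\le k_1$. Moreover, $(1-c^2)^2F\to0$ as $c\to\pm1$.
\end{lem}

\begin{proof}
We use the left solution for $\re c\ge0$; for $\re c\le0$ the same argument applies to the right one. On $\Gamma$ we have $|1-u|\le2|s|$, and hence $|1-c|\le3|s|$. Since $|1-u|$ decreases along $\Gamma$, it follows that $|s(u)|\le5|s(u')|$ whenever $u'$ precedes $u$. Substitute
\[
 \eta(u)=Y_-^\eps+k\int_{-1}^u(s^{-2}-\eps)gp\,du'
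\]
into $p(u)=1+k\eps^2\int_{-1}^us^2g\eta\,du'$. The result is a Volterra equation whose kernel is bounded with respect to the finite measure $|g\,du|$. By dominated convergence, $p$ depends continuously on $(k,c)$, including at $c=1$. Also $p=1+O(k\eps^2)$ for $k\le k_1$. Now
\[
 (1-c)^2D=(1-c)^2Y_-^\eps+\lambda_+Y_+^\eps\,p(1)+k\int_\Gamma(1-c)^2(s^{-2}-\eps)gp\,du .
\]
The integral tends to zero as $c\to1$ by dominated convergence, and so does $(1-c)^2F$. This proves the continuity, with
\begin{equation}\label{endpoint}
 \mathcal D(k,1)=4\,(\lambda_+Y_+^\eps)\,p(1)\big|_{c=1}.
\end{equation}
The same formula and \eqref{ext1} give \eqref{approx}.
\end{proof}

\subsection{Absence of neutral modes}

\begin{lem}\label{lem:short}
There is $k_1$ such that, for all small $\eps$, the function $\mathcal D$ has no zeros with $k\ge k_1$ and $c\in[-1,1]$.
\end{lem}

\begin{proof}
Let $-1<c\le2$, and consider the left solution for real $u<\min(c,1)$. There $s^2\le9$, and $N:=\re(\eta\bar p)$ satisfies
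\[
 N_u=kg\bigl((s^{-2}-\eps)|p|^2+\eps^2s^2|\eta|^2\bigr)\ge k\eps g|N|,\qquad
 (|p|^2)_u=2k\eps^2s^2gN .
\]
Thus $|p|^2$ decreases only while $N<0$, and then $(|p|^2)_u\ge-18\eps N_u$. Since $N(-1)\ge-C_0$,
\begin{equation}\label{lower}
 |p(u)|^2\ge1-18C_0\eps\ge\tfrac12
\end{equation}
for small $\eps$. By reflection, the same bound holds for the right solution to the right of $c$. Letting $c\downarrow1$ in \eqref{lower} and using \eqref{endpoint}, we get $\mathcal D(k,1)\ne0$. Similarly $\mathcal D(k,-1)\ne0$.

Suppose now that $D(k,c)=0$ with $|c|<1$. Then the left solution, continued below the point $u=c$, is a multiple of the right one. The second order equation for $p$ has a regular singular point at $s=0$ with exponents $0$ and $3$. The Frobenius expansion gives $p=p_c+O(s^2)$, and \eqref{lower} gives $2|p_c|^2\ge|p(\pm1)|^2>0$. By \eqref{core}, the ratio $Z:=\eta/p$ satisfies
\begin{equation}\label{frob}
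 Z=-\frac{kg(c)}s+kg'(c)\log s+\mathrm{const}+o(1),\qquad s\to0,\quad-\pi\le\arg s\le0 .
\end{equation}
The flux $\im(\eta\bar p)$ is constant on each side of $c$, and its jump is given by \eqref{frob}. Hence
\[
 \pi kg'(c)|p_c|^2+|p(1)|^2\im Y_+^\eps+|p(-1)|^2\im Y_-^\eps=0,
\]
which implies
\begin{equation}\label{n1}
 \pi k|g'(c)|\le4C_0 .
\end{equation}

Constancy of the flux and \eqref{lower} also give $|\im Z|\le2C_0$ for real $u\ne c$. From $Z_u=kg(s^{-2}-\eps-\eps^2s^2Z^2)$ we obtain
\[
 \re Z_u\le kg\,(s^{-2}+16C_0^2\eps^2).
\]
Integrate this over the part of $(-1,1)$ where $|s|>\delta$, use \eqref{frob}, and let $\delta\to0$. Since $\re F(c)$ is the limit of $\int_{|s|>\delta}gs^{-2}du-2g(c)/\delta$, we find
\begin{equation}\label{n2}
 -k\re F(c)\le\re Y_+^\eps+\re Y_-^\eps+Ck\eps^2 .
\end{equation}

Fix a compact neighbourhood of $r_2$ in $(-1,1)$ on which $\re F<0$. If $c$ lies in it, then \eqref{n2} and \eqref{ext2} give $\delta k\le C+Ck\eps$, which bounds $k$ for small $\eps$. Otherwise $k$ is bounded by \eqref{n1} and Lemma~\ref{lem:F}. Neither bound depends on $\eps$.
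\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Fix $k_1$ from Lemma~\ref{lem:short}. We claim that
\begin{equation}\label{model}
 |(1-c^2)^2(D_0+kF)|\ge\delta k,\qquad 0<k\le k_1,\quad c\in[-1,1].
\end{equation}
This is clear near $c=\pm1$, where the left-hand side tends to $4/\rho_\pm$ uniformly in $k\le k_1$. Elsewhere we use Lemmas~\ref{lem:D0} and~\ref{lem:F}. On $(-1,r_1]\cup[r_3,1)$ we have $\re(D_0+kF)\ge k\re F>0$. On $[r_1,r_3]$ the function $D_0$ is imaginary and $\im D_0\cdot\im F\ge0$, so that $|D_0+kF|\ge k|F|>0$. This proves \eqref{model}.

Fix $\eps$ small. By \eqref{approx}, \eqref{model} and Lemma~\ref{lem:short}, $\mathcal D$ has no zeros with $k>0$ and $c\in[-1,1]$. The set of $k>0$ that admit an unstable mode is open by Hurwitz's theorem. It is also closed in $(0,\infty)$, because unstable zeros stay in the unit disc and cannot reach $[-1,1]$. So this set is either empty or all of $(0,\infty)$.

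In the second case, take unstable zeros $c_n$ with $k_n\to0$. Along a subsequence they converge to a zero of $(1-c^2)^2D_0$, that is, to some $r_j$. Then \eqref{approx} gives
\[
 c_n-r_j=\frac{ik_n}{d_j}\bigl(F(r_j)+O(\eps)+o(1)\bigr).
\]
But $\re F(r_j)/d_j<0$ for $j=1,2,3$. If $\eps$ was chosen small enough, then $\im c_n<0$ for large $n$, a contradiction.
\end{proof}

\section{Stable layers of constant density}\label{sec:iso}

Let $U=U_\beta$ with $7/4<\beta<2$, and let $\rho\equiv M^2$. With $K:=kM$ and $\zeta:=M\eta$, system \eqref{sys} reads
\begin{equation}\label{sysK}
 p'=Ks^2\zeta,\qquad\zeta'=K(W-1)p,\qquad W=(Ms)^{-2}.
\end{equation}
We use energy identities along complex paths, in the manner of Hille's Green transform~\cite{Hi}. Along any path, and for any complex number $\sigma$,
\begin{equation}\label{green}
 d\re(\sigma\zeta\bar p)=K|p|^2\re\bigl(\sigma(W-1)\,dy\bigr)+K|\zeta|^2\re\bigl(\sigma\,\overline{s^2dy}\bigr).
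\end{equation}

\subsection{Continuation to the lower half-plane}
Continue $U$ to the lower half-plane cut along $[-i,-i\infty)$, and put $w:=1-U$. Since $U(-\bar y)=-\overline{U(y)}$, it suffices to work in the closed fourth quadrant $Q$, which includes the right side of the cut.

For $y\in Q$ with $\im y\ge-1$ we have $\arg(1+y^2)\in[-\pi/2,0]$. Hence $\im U'\ge0$, and horizontal integration to infinity gives $\im w\ge0$. Write the other points of $Q$ as
\[
 y=-i+re^{-i\theta},\qquad r>0,\quad0\le\theta\le\pi/2 .
\]
Here $-\arg(y-i)\in[\theta,\pi/2]$. Integrating $U'$ along the ray to infinity, we see that $w\ne0$ and
\begin{equation}\label{argw}
 \beta\theta\le\arg w\le\frac{(\beta-1)\theta}2+\frac{(\beta+1)\pi}4\le\frac{\beta\pi}2 .
\end{equation}
As $r\to0$, the modulus $|w|$ is comparable to $r^{(1-\beta)/2}$. As $r\to\infty$,
\begin{equation}\label{asw}
 w=\beta^{-1}C_\beta\,r^{-\beta}e^{i\beta\theta}\bigl(1+O(1/r)\bigr).
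\end{equation}
In particular, $w^2$ is integrable along each of these rays, because $\beta<2$.

Let $(p,\zeta)$ be an unstable mode. By Lemma~\ref{lem:semi},
\[
 z:=1-c=|z|e^{-i\psi},\qquad0<\psi<\pi/2 .
\]
We have $s=z-w$ and $\im s\le-\im c<0$. So the mode continues analytically to the cut half-plane, and it is continuous at $-i$ by the bound on $w$ there. The Volterra series of Lemma~\ref{lem:jost} represents it on $Q$, with $\nu\to0$ as $|y|\to\infty$. Since $0<\arg\kappa_+<\pi/2$, the mode decays exponentially throughout $Q$.

Let $\Sigma$ be the sector $\pi/3\le\theta\le\pi/2$ with vertex $-i$. By \eqref{argw}, both $z$ and $-w$ lie in the fourth quadrant when $y\in\Sigma$. Therefore
\begin{equation}\label{sector}
 \re s\ge\re z,\qquad|s|\ge|z|,\qquad\im W>0\qquad\text{on }\Sigma\setminus\{-i\}.
\end{equation}

\begin{lem}\label{lem:vertex}
If $M|1-c|\ge2$, then $\re(\zeta\bar p)(-i)>0$. If $M|1+c|\ge2$, then $\re(\zeta\bar p)(-i)<0$.
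\end{lem}

\begin{proof}
In the first case $|W|\le1/4$ on $\Sigma$. By \eqref{sector}, the continuous vector field $-i/(1-W)$ has argument in $[-\pi/2,-\pi/3]$. Peano's theorem gives a trajectory that starts at $-i$ and runs to infinity in $\Sigma$. Along it,
\[
 (W-1)\,dy=i\,dt,\qquad
 \re(s^2dy)=-\frac{(1-2\re W)\im W}{M^2|W(1-W)|^2}\,dt<0 .
\]
By \eqref{green}, $\re(\zeta\bar p)$ decreases strictly, and its limit is zero. This proves the first claim. The second follows because $(\overline{p(-\bar y)},-\overline{\zeta(-\bar y)})$ is an unstable mode with speed $-\bar c$.
\end{proof}

\subsection{A contour through the tail}
Suppose from now on that Theorem~\ref{thm:iso} is false. Then there is a sequence of unstable modes with $M\to\infty$. We omit the index and pass to subsequences freely; constants do not depend on the index. By symmetry we may take $\re c\ge0$. Lemma~\ref{lem:vertex} then shows that
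\begin{equation}\label{start}
 \re(\zeta\bar p)(-i)<0,\qquad M|z|<2 .
\end{equation}
In particular, $\ell:=|z|^{-1/\beta}\to\infty$. We may assume that $\psi\to\psi_*$. Put
\[
 \varphi:=\begin{cases}7\pi/10&\text{if }\psi_*\le\pi/4,\\ \pi-\psi_*&\text{if }\psi_*>\pi/4,\end{cases}
 \qquad\theta:=\frac\varphi\beta\in\Bigl(\frac\pi4,\frac{3\pi}7\Bigr).
\]
Let $L$ be the ray $y=-i+re^{-i\theta}$, $r\ge0$. Define $r_*$ by $\beta^{-1}C_\beta r_*^{-\beta}=2|z|$, so that $r_*$ is a constant multiple of $\ell$.

\begin{lem}\label{lem:tail}
There are $R,\delta>0$ and $\sigma$ with $|\sigma|=1$ such that, for large $M$, the following hold on the segment $R\le r\le r_*$ of $L$:
\begin{gather}
 \re\bigl(\sigma(W-1)\,dy\bigr)\ge\delta(|W|+1)\,dr,\qquad
 \re\bigl(\sigma\,\overline{s^2dy}\bigr)\ge\delta|s|^2dr,\label{cone}\\
 \re(\sigma\zeta\bar p)\le0 .\label{sign}
\end{gather}
\end{lem}

\begin{proof}
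On $L$ we have $\arg w\ge\varphi\ge\pi/2$, so $\re s>0$. The angle $\chi:=\arg W=-2\arg s$ belongs to $(0,\pi)$ and lies between $2\psi$ and $2(\pi-\arg w)$. Moreover,
\begin{equation}\label{dirs}
 \arg\overline{s^2dy}=\chi+\theta,\qquad\chi-\theta<\arg\bigl((W-1)\,dy\bigr)<\pi-\theta .
\end{equation}
Wherever $\chi\ge2\pi/5$, the modulus $|W-1|$ is comparable to $|W|+1$.

\emph{Case $\psi_*>\pi/4$.} By \eqref{asw}, $\chi$ is arbitrarily close to $2\psi_*$ for all $r\ge R$, provided $R$ and $M$ are large. We have $\pi-\theta<2\psi_*+\theta$ and $\theta<\pi/2$. So \eqref{dirs} gives \eqref{cone} for all $r\ge R$ with $\sigma=e^{-2i\psi_*}$. Now \eqref{sign} follows from \eqref{green} and the decay of the mode.

\emph{Case $\psi_*\le\pi/4$.} Take $\sigma=-i$. Here $\pi/3<\theta<2\pi/5$ and $\chi\le3\pi/5$. For $R\le r\le r_*$ and large $R$, \eqref{asw} gives
\[
 \im(e^{-i\pi/5}\bar s)\ge|z|\bigl(2\sin\tfrac\pi{10}-\sin\tfrac\pi5-O(1/R)\bigr)>0 .
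\]
Hence $\chi\ge2\pi/5$. The arguments in \eqref{dirs} therefore lie in a fixed compact subset of $(0,\pi)$, which is \eqref{cone}.

From the point $r=r_*$, continue horizontally to infinity. On this half-line $\arg(y+i)=-\omega$ with $0<\omega\le\theta$, and
\[
 \re w=2|z|\Bigl(\frac{\sin^\beta\omega\,\cos\beta\omega}{\sin^\beta\theta}+o(1)\Bigr).
\]
The numerator is at most $\sin^{\beta+1}\frac{\pi}{2\beta+2}\le(2\pi/11)^{11/4}<\frac14$, and the denominator exceeds $\frac34$. Thus $\re w\le(\frac23+o(1))|z|<\re z$. Consequently $\im W>0$ and $\im s^2<0$ on the half-line. So the right-hand side of \eqref{green} is nonnegative along the whole broken path, and \eqref{sign} follows.
\end{proof}

\subsection{Reduction to long waves}

\begin{lem}\label{lem:K}
We have $K\to0$.
\end{lem}

\begin{proof}
By \eqref{argw}, the argument of $w^2e^{-i\theta}$ on $L$ lies between $2\varphi-\theta$ and $(\beta-2)\theta+(\beta+1)\pi/2$. Both numbers belong to $(\pi/2,3\pi/2)$. On each bounded part of $L$ we have $s/w\to-1$ and $W\to0$ uniformly. Therefore \eqref{cone} holds there also with $\sigma$ replaced by $-1$, once $M$ is large. By \eqref{start} and \eqref{green},
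\begin{equation}\label{sign2}
 -\re(\zeta\bar p)\ge0\quad\text{on each bounded part of $L$, for large $M$}.
\end{equation}

Suppose that $K\to\infty$. Put $r=R+1+t/K$ and normalize $(p,\zeta)$ to have length one at $t=0$. In the limit we obtain a nontrivial solution, on the whole $t$-axis, of a system with constant coefficients. For this solution, both $-\re(\zeta\bar p)$ and $\re(\sigma\zeta\bar p)$ have derivative at least $\delta(|p|^2+|\zeta|^2)$. The first is nonnegative, so the solution is square integrable at $-\infty$. The second is nonpositive, so it is square integrable at $+\infty$. A system with constant coefficients has no such solution.

Suppose that $K\to K_*\in(0,\infty)$, and normalize at $-i$. The limit is a nontrivial solution of $p'=K_*w^2\zeta$, $\zeta'=-K_*p$ on $L$. By \eqref{cone} and \eqref{sign}, $p$ is square integrable on $L$. Hence $|\zeta|\le C\sqrt r$ for $r\ge1$. On the other hand, $-\re(\zeta\bar p)$ is nonnegative by \eqref{sign2} and strictly increasing. So $|\zeta p|\ge\delta$ for $r\ge1$. Then $|p|^2\ge\delta/r$, which contradicts square integrability.
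\end{proof}

Put $Z:=\zeta/p$. Apply Lemma~\ref{lem:jost} on the negative real axis, where $\nu=O(K)$, and then integrate \eqref{sysK} from $0$ to $-i$. This gives $Z(-i)=MY_-+O(K)$. The function
\[
 MY_-=-\frac{i}{1+c}\Bigl(1-\frac1{M^2(1+c)^2}\Bigr)^{1/2}
\]
has a uniformly bounded derivative near $c=1$ and is imaginary for real $c$. Hence
\begin{equation}\label{Z0}
 Z(-i)\to-\tfrac i2,\qquad|\re Z(-i)|\le C(K+\im c).
\end{equation}
We have $dZ=K(W-1-s^2Z^2)\,dy$ and $K\to0$. Consider paths from $-i$ on which $K\int|W-1|\,|dy|$ and $\int|s|^2|dy|$ are bounded. A continuity argument shows that $Z$ stays bounded on them and that
\begin{equation}\label{boot}
 Z(y)=Z(-i)+K\int_{-i}^y(W-1)\,dy+O(K).
\end{equation}

Fix $N\ge2$ so large that $|w|\le|z|/10$ whenever $r\ge N\ell$, and let $y_N:=-i-iN\ell$.

\begin{lem}\label{lem:sonic}
Formula \eqref{boot} holds on the segment $[-i,y_N]$, the numbers $Z(y_N)$ are bounded, and $Mz\to1$.
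\end{lem}

\begin{proof}
The integral of $|s|^2$ is bounded on any segment of length $O(\ell)$ issuing from $-i$ along one of our rays, because $|z|^2\ell\to0$. Suppose that $K\int_R^r(|W|+1)\,dr$ reaches the value $2/\delta$ on $L$ at some $r\le r_*$, with $\delta$ from \eqref{cone}. At that point \eqref{cone}, \eqref{Z0} and \eqref{boot} give $\re(\sigma Z)\ge\frac32+o(1)$, contrary to \eqref{sign}. So this integral is bounded. For $r_*/2\le r\le r_*$ we have $|W|\ge\delta(M|z|)^{-2}$. Therefore
\begin{equation}\label{Kl}
 K\ell\le C(M|z|)^2\le4C .
\end{equation}
By \eqref{sector} and \eqref{start}, $|W-1|\le5(M|z|)^{-2}$ on $[-i,y_N]$. Together with \eqref{Kl}, this proves the first two claims.

Suppose that $\kappa_+=(1-M^2z^2)^{1/2}$ stays away from zero. On the horizontal ray from $y_N$ we have $\int|w|\le C|z|\ell$. So Lemma~\ref{lem:jost} applies there with
\[
 \nu\le Ck\ell\bigl(|\kappa_+|+|\kappa_+|^{-1}\bigr)\le CK\ell/M\to0 .
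\]
Then $|Z(y_N)|\sim M|Y_+|\ge M|\kappa_+|/4\to\infty$, which is impossible. Thus $\kappa_+\to0$. Since $\re z>0$, this means that $Mz\to1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
We estimate $\re Z(y_N)$ from both sides. On the cut, $\arg w=\beta\pi/2<\pi$. For $\ell\le r\le2\ell$, the quantities $\re s$, $-\im s$ and $|s|$ are therefore all comparable to $1/M$. So $\im W\ge\delta$ on this part of the cut, while $\im W>0$ on the rest. Since $dy=-i\,dr$, formulas \eqref{Z0} and \eqref{boot} give
\begin{equation}\label{below}
 \re Z(y_N)\ge\delta K\ell-C(K+\im c).
\end{equation}

On the part of $\Sigma$ where $r\ge N\ell$, we have $|Ms-1|\le1/9$ for large $M$. Together with $\im s\le-\im c$, this yields
\[
 \re W\ge\tfrac34,\qquad0<\arg W<\tfrac\pi6,\qquad\im W\ge\delta M\im c .
\]
Hence the trajectory of $dy/dt=-iW$ from $y_N$ stays in this region and runs to infinity. Along it,
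\[
 \re(s^2dy)=0,\qquad\re\bigl((W-1)\,dy\bigr)=(2\re W-1)\im W\,dt\ge\delta M\im c\,dt .
\]
The coefficients of \eqref{sysK} are $O(K)$ there, and $Z(y_N)$ is bounded. So $|p|\ge\frac12|p(y_N)|$ for $0\le t\le\delta/K$. Integrating \eqref{green} with $\sigma=1$, we get
\begin{equation}\label{above}
 \re Z(y_N)\le-\delta M\im c .
\end{equation}
Inequalities \eqref{below} and \eqref{above} imply $\delta(K\ell+M\im c)\le C(K+\im c)$. This is impossible, since $\ell\to\infty$ and $M\to\infty$.
\end{proof}

\section{Instability of layers with short tails}\label{sec:sharp}

Let $U$ be as in Theorem~\ref{thm:sharp}, and let $\rho\equiv M^2>2$. The root $r_3\in(0,1)$ is determined by $M^2=(1-r_3)^{-2}+(1+r_3)^{-2}$. It increases continuously to $1$ as $M\to\infty$. Put
\[
 m:=\int_\bR(1-U^2)\,dy,\qquad G(c):=\int_\bR\frac{1-U^2}{U-c}\,dy,
\]
and
\begin{equation}\label{I}
 I(c):=\int_\bR(1-U^2)\frac{1-(s-c)^2}{s^2}\,dy=(1-c^2)^2\frac{d}{dc}\frac{G(c)}{1-c^2}-m .
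\end{equation}
The function $G$ is the Cauchy transform of a finite measure with a smooth positive density on $(-1,1)$. Hence $G$ and $I$ have smooth boundary values there.

\subsection{The first correction to the dispersion relation}
For exponential tails, the following criterion is the one in~\cite{WWWZ}. We give a proof that needs only integrable tails.

\begin{prop}\label{prop:I}
If $\re I(r_3)<0$, then there is an unstable mode for every small $k$.
\end{prop}

\begin{proof}
Let $k\to0$ and $c\to r_3$ with $\im c>0$. Fix $T$ with $U(-T)<r_3<U(T)$. The solution decaying at $+\infty$ satisfies
\[
 \bigl((\eta+Y_+p)e^{-k\kappa_+y}\bigr)'=ke^{-k\kappa_+y}\bigl[(W-W_+)p+Y_+(W^{-1}-W_+^{-1})\eta\bigr].
\]
Lemma~\ref{lem:jost} and dominated convergence now give
\[
 -\frac\eta p(T)=Y_++k\int_T^\infty(W-1-Y_+^2W^{-1})\,dy+o(k).
\]
The solution decaying at $-\infty$ has the corresponding expansion at $-T$.

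On $[-T,T]$ put $\Phi(y):=\int_{-T}^y(W-1)$. Two integrations by parts show that $|s\Phi|\le C$, uniformly in $c$. The function $\tilde\eta:=\eta-k\Phi p$ satisfies
\[
 p'=kW^{-1}(\tilde\eta+k\Phi p),\qquad\tilde\eta'=-k\Phi p',
\]
where $W^{-1}\Phi$ and $W^{-1}\Phi^2$ are bounded. For the solution decaying at $-\infty$, the increment of $\eta/p$ over $[-T,T]$ is therefore
\[
 k\int_{-T}^T(W-1-Y_-^2W^{-1})\,dy+O(k^2).
\]

At $c=r_3$ we have $W_++W_-=1$ and $Y_\pm^2=-W_+W_-$. All three integrands then become
\[
 \frac{(W-W_+)(W-W_-)}{W}=\frac{(1-U^2)\bigl(1-(s-c)^2\bigr)}{M^2(1-c^2)^2s^2}.
\]
So the matching condition is $D_0(c)+k\bigl(bI(r_3)+o(1)\bigr)=0$, where $b=M^{-2}(1-r_3^2)^{-2}$. Put $c=r_3+k\lambda$ and divide by $k$. The left-hand side converges to $id_3\lambda+bI(r_3)$, locally uniformly in $\im\lambda>0$. The zero of this limit has imaginary part $b\re I(r_3)/d_3>0$, and Hurwitz's theorem applies.
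\end{proof}

\subsection{The sign of the correction}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Suppose that the layer is stable for all large $M$. By Proposition~\ref{prop:I}, $\re I\ge0$ on some interval $(c_0,1)$. Integrating \eqref{I} shows that $\re G(c)/(1-c^2)\to+\infty$ as $c\uparrow1$. Hence $\vartheta(u):=\pi^{-1}\arg G(u)\in[0,1]$ is at most $\frac12$ in a left neighbourhood of $1$.

The function $G$ maps the upper half-plane into itself. It is positive on $(-\infty,-1)$, negative on $(1,\infty)$, and asymptotic to $-m/c$ at infinity. Its exponential representation~\cite{AD} is therefore
\[
 G(c)=\frac m{1-c}\exp\int_{-1}^1\frac{\vartheta(u)\,du}{u-c}.
\]
It follows that $|G(1+t)|\ge\delta t^{-1/2}$ for small $t>0$. However, $1-U=o(y^{-2})$ at $+\infty$, so
\[
 |G(1+t)|\le C+2\int_0^\infty\min\Bigl(1,\frac{1-U(y)}t\Bigr)dy=o(t^{-1/2}).
\]
This contradiction proves the theorem.
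\end{proof}

\begin{thebibliography}{99}

\bibitem{ADM} P.~Antonelli, M.~Dolce and P.~Marcati, \emph{Linear stability analysis of the homogeneous Couette flow in a 2D isentropic compressible fluid}, Ann. PDE \textbf{7} (2021), no.~24.

\bibitem{AD} N.~Aronszajn and W.~F.~Donoghue, \emph{On exponential representations of analytic functions in the upper half-plane with positive imaginary part}, J. Analyse Math. \textbf{5} (1956/57), 321--388.

\bibitem{Ba} N.~J.~Balmforth, \emph{Shear instability in shallow water}, J. Fluid Mech. \textbf{387} (1999), 97--127.

\bibitem{BM} N.~J.~Balmforth and P.~J.~Morrison, \emph{A necessary and sufficient instability condition for inviscid shear flow}, Stud. Appl. Math. \textbf{102} (1999), 309--344.

\bibitem{BR} M.~A.~Belyaev and R.~R.~Rafikov, \emph{Supersonic shear instabilities in astrophysical boundary layers}, Astrophys. J. \textbf{752} (2012), 115.

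\bibitem{Bl} W.~Blumen, \emph{Shear layer instability of an inviscid compressible fluid}, J. Fluid Mech. \textbf{40} (1970), 769--781.

\bibitem{BDB} W.~Blumen, P.~G.~Drazin and D.~F.~Billings, \emph{Shear layer instability of an inviscid compressible fluid. Part 2}, J. Fluid Mech. \textbf{71} (1975), 305--316.

\bibitem{CM} J.-F.~Coulombel and A.~Morando, \emph{Stability of contact discontinuities for the nonisentropic Euler equations}, Ann. Univ. Ferrara \textbf{50} (2004), 79--90.

\bibitem{CS1} J.-F.~Coulombel and P.~Secchi, \emph{The stability of compressible vortex sheets in two space dimensions}, Indiana Univ. Math. J. \textbf{53} (2004), 941--1012.

\bibitem{CS2} J.-F.~Coulombel and P.~Secchi, \emph{Nonlinear compressible vortex sheets in two space dimensions}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008), 85--139.

\bibitem{DD} P.~G.~Drazin and A.~Davey, \emph{Shear layer instability of an inviscid compressible fluid. Part 3}, J. Fluid Mech. \textbf{82} (1977), 255--260.

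\bibitem{DH} P.~G.~Drazin and L.~N.~Howard, \emph{The instability to long waves of unbounded parallel inviscid flow}, J. Fluid Mech. \textbf{14} (1962), 257--283.

\bibitem{Ec} C.~Eckart, \emph{Extension of Howard's circle theorem to adiabatic jets}, Phys. Fluids \textbf{6} (1963), 1042--1047.

\bibitem{GH} Yu.~D.~Golovaty and R.~O.~Hryniv, \emph{Norm resolvent convergence of singularly scaled Schr\"odinger operators and $\delta'$-potentials}, Proc. Roy. Soc. Edinburgh Sect.~A \textbf{143} (2013), 791--816.

\bibitem{Hi} E.~Hille, \emph{Ordinary Differential Equations in the Complex Domain}, Wiley, New York, 1976.

\bibitem{Ho} L.~N.~Howard, \emph{Note on a paper of John W.~Miles}, J. Fluid Mech. \textbf{10} (1961), 509--512.

\bibitem{JG} T.~L.~Jackson and C.~E.~Grosch, \emph{Inviscid spatial stability of a compressible mixing layer. Part 3. Effect of thermodynamics}, J. Fluid Mech. \textbf{224} (1991), 159--175.

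\bibitem{La} L.~D.~Landau, \emph{On the stability of tangential discontinuities in a compressible fluid}, Dokl. Akad. Nauk SSSR \textbf{44} (1944).

\bibitem{LZZ} Z.~Li, J.~Zhang and L.~Zhao, \emph{Linear stability and inviscid damping of monotone shear flows for 2D compressible Euler equations}, arXiv:2608.27018.

\bibitem{Mi} J.~W.~Miles, \emph{On the disturbed motion of a plane vortex sheet}, J. Fluid Mech. \textbf{4} (1958), 538--552.

\bibitem{MTW} A.~Morando, P.~Trebeschi and T.~Wang, \emph{Two-dimensional vortex sheets for the nonisentropic Euler equations: nonlinear stability}, J. Differential Equations \textbf{266} (2019), 5397--5430.

\bibitem{RS} M.~N.~Rosenbluth and A.~Simon, \emph{Necessary and sufficient condition for the stability of plane parallel inviscid flow}, Phys. Fluids \textbf{7} (1964), 557--558.

\bibitem{WWWZ} C.~Wang, Y.~Wang, W.~Wu and Z.~Zhang, \emph{Long-wave spectral instability of shear layers for the compressible Euler equations}, arXiv:2608.15730.

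\end{thebibliography}

\end{document}
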